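\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm d}
\newcommand{\cc}{\chi_{\mathrm c}}
\newcommand{\Ac}{A_{\mathrm c}}
\newcommand{\RC}{R_{\mathrm C}}
\newcommand{\uC}{u_{\mathrm C}}

\title{Photon surface extensions and the apparent size of the singularity in dust clouds of arbitrary radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all spherical photon surfaces joining the exterior photon sphere $r=3M$ to the centre of a collapsing Lema\^{\i}tre--Tolman--Bondi cloud. The data are of class $C^3$ and free of shell crossings; no smallness or non-degeneracy is assumed. Timelike extensions exist if and only if the Cauchy horizon leaves the cloud at a radius larger than $3M$. Their tilts then fill an interval $[y_0^*,1)$, and they foliate a wedge bounded by the null extension. We compute the small-cloud limit of $y_0^*$ in closed form, critical data included. This sharpens the dichotomy of Giamb\`o and Lucamarini and removes its restriction to small clouds. We also prove that the smooth continuation of $r=3M$ never reaches the singularity, and that every photon travelling from the singularity to a distant observer has impact parameter below $3\sqrt3\,M$. This bound is optimal, and was suggested on numerical grounds by Nakao, Kobayashi and Ishihara for self-similar collapse.
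\end{abstract}

\section{Introduction}\label{sec:intro}

The cylinder $r=3M$ of the Schwarzschild spacetime is ruled by circular light rays, whose impact parameter $3\sqrt3\,M$ fixes the size of the black-hole shadow. Photon surfaces, defined by Claudel, Virbhadra and Ellis~\cite{CVE}, carry this notion over to time-dependent geometries. When the Schwarzschild field is that of a collapsing star, the cylinder begins on the stellar surface, and one may ask how it continues into the matter. Cao and Song~\cite{CaoSong} studied this question for dust, exactly in the homogeneous case and numerically for marginally bound models.

Giamb\`o and Lucamarini related the answer to cosmic censorship, first for marginally bound Lema\^{\i}tre--Tolman--Bondi (LTB) clouds~\cite{GL1} and then for a general energy function~\cite{GL2}. An extension is labelled by its tilt $y_0$ relative to the dust at the matching sphere, and $y_0=1$ gives a null hypersurface. They find that a covered singularity admits no timelike extension down to the centre. For a naked singularity and a sufficiently small cloud, all tilts close to $1$ give one. They leave open the value of the threshold tilt $y_0^*$ and whether the timelike extensions form a foliation.

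A timelike spherical photon surface is swept out by the rotations of a non-radial null geodesic, so the literature on such geodesics is also relevant. Mena and Nolan~\cite{MN} proved that they emanate from the singularity whenever radial ones do, for marginally bound $C^3$ data away from a critical parameter value. Further local existence results are due to Giamb\`o~\cite{Giambo2006} and to Ortiz, Sarbach and Zannias~\cite{OSZ}. The whole geodesic flow is understood for exactly self-similar collapse, where it has an additional first integral~\cite{NM,NKI,OSZself}. In that model Nakao, Kobayashi and Ishihara~\cite{NKI} found numerical evidence that photons from the singularity have impact parameter at most $3\sqrt3\,M$. We know of no proof of this bound for general data.

The present paper treats the global problem, for clouds of any size, and has three results.

First, Theorem~\ref{thm:main} gives a necessary and sufficient condition for timelike extensions to exist, and describes all of them. The condition is that the Cauchy horizon leave the cloud outside $r=3M$. It differs from nakedness for large clouds, and it applies also at the critical parameter value.

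Second, Theorem~\ref{thm:threshold} gives the limit of $y_0^*$ for small clouds. The limiting system is the self-similar one, whose equilibria, first integral and critical angle are known~\cite{NKI,Giambo2006,OSZ,OSZself}. What we add is the convergence of the threshold for general data.

Third, Theorem~\ref{thm:shadow} proves the bound $3\sqrt3\,M$, and shows that the image of the singularity is a disc which never shrinks.

The method is to describe a photon by its velocity and impact parameter relative to Kodama's vector field~\cite{Kodama}, which was used in~\cite{OSZ} to compute redshifts. In these variables the outgoing separatrix of the Schwarzschild photon sphere can be crossed in one direction only. On the side containing the outgoing photons from the singularity, the flow preserves a partial order.

Section~\ref{sec:dust} fixes the model. Section~\ref{sec:photon} establishes the two properties just mentioned and an existence estimate, and deduces the extension theorem. Section~\ref{sec:visibility} treats the threshold and the apparent size of the singularity. Section~\ref{sec:conclusions} discusses the results.

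\section{Collapsing dust clouds}\label{sec:dust}

\subsection{The metric and the data}

The interior of the cloud is described by
\begin{equation}\label{eq:metric}
 \dd s^2=-\dd t^2+\frac{r_x^2}{1+k(x)}\,\dd x^2+r^2\dd\Omega^2,\qquad
 r_t=-\sqrt{k(x)+\frac{2m(x)}{r}},\qquad r(0,x)=x .
\end{equation}
It is matched across $\Sigma=\{x=x_b\}$ to a Schwarzschild exterior of mass $M=m(x_b)$. Write $m=x^3\hat m$, $k=x^2\hat k$ and $m_0=\hat m(0)$. The shell $x$ collapses at the time $t_s(x)$, where
\begin{equation}\label{eq:ts}
 t_s(x)-t=\int_0^{r}\frac{\dd z}{\sqrt{k+2m/z}},\qquad
 t_s(x)=\int_0^1\frac{\sqrt z\,\dd z}{\sqrt{2\hat m+\hat k z}} .
\end{equation}
We work on $\mathcal D=\{0<x\le x_b,\ 0\le t<t_s(x)\}$, under the following standing hypotheses. They are weaker than those of~\cite{GL2}.

\begin{assumption}\label{ass}
The functions $\hat m,\hat k$ belong to $C^3([0,x_b])$, with $\hat m>0$, $2\hat m+\hat k>0$ and $k>-1$. Moreover $m'>0$ on $(0,x_b)$, $r_x>0$ on $\mathcal D$, and $3M<x_b$.
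\end{assumption}

For $0\le z\le x$, the quantity $2m+kz$ lies between two positive multiples of $m$. Since $r\le x$ on $\mathcal D$, there is therefore a constant $C$ such that
\begin{equation}\label{eq:delay}
 C^{-1}r^{3/2}m^{-1/2}\le t_s(x)-t\le C\,r^{3/2}m^{-1/2}.
\end{equation}
We shall use the notation
\[
 N=\sqrt{1+k},\qquad \chi=-\frac{r_t}{N},\qquad U=\frac mr,\qquad f=1-2U=N^2(1-\chi^2).
\]
Thus $\chi>0$, and the untrapped region $r>2m$ is the region $\chi<1$. At fixed $x$, both $\chi$ and $U$ increase with $t$. Differentiation of \eqref{eq:metric} and \eqref{eq:ts} gives
\begin{gather}
 r_{tt}=-\frac Ur,\qquad \frac{k'}2=-N\chi\,r_{tx}-\frac{m'}r+\frac{U r_x}{r},\label{eq:second}\\
 r_x=N\chi\left(t_s'+\frac12\int_0^r\frac{k'+2m'/z}{(k+2m/z)^{3/2}}\,\dd z\right).\label{eq:rx}
\end{gather}

\subsection{The central singularity and the Cauchy horizon}

Letting $r\to0$ in the bracket of \eqref{eq:rx} shows that $t_s'\ge0$. As $t_s$ is of class $C^3$, the function $A(x)=t_s'(x)/(2m_0x^2)$ has a limit
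\[
 A=\lim_{x\to0}A(x)\in[0,+\infty].
\]
In the notation $t_s=t_s(0)+a_nx^n+\dots$ of~\cite{GL2}, one has $A=+\infty$ for $n=1,2$, $A=3a/(2m_0)$ with $a=a_3$ for $n=3$, and $A=0$ for $n\ge4$. The function
\begin{equation}\label{eq:g}
 g(\chi)=\frac{2+\chi}{\chi^3(1-\chi)},\qquad 0<\chi<1,
\end{equation}
decreases to its minimum $\Ac=\frac12(26+15\sqrt3)$ at $\cc=\sqrt3-1$, and then increases. The central singularity is known to be locally naked for $A>\Ac$ and covered for $A<\Ac$~\cite{GGMP}. Our proofs do not use this classification.

By a \emph{ray} we mean an outgoing radial null geodesic, that is, a solution of $t'=r_x/N$. A ray is \emph{singular} if $t(x)\to t_s(0)$ as $x\to0$. The singularity is \emph{naked} if some ray is singular and untrapped near $x=0$.

We label the rays through the untrapped part of $\Sigma$ by their retarded time $u$, defined along $\Sigma$ by
\begin{equation}\label{eq:u}
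 \dd u=\frac{\dd t}{N(1-\chi)} .
\end{equation}
These rays do not cross one another and stay untrapped in the past (Lemma~\ref{lem:basic} below). Such a ray is singular exactly when $t\ge t_s(0)$ along it. Hence the singular ones, if there are any, are those with $u\ge\uC$ for some $\uC$. The ray $\uC$ generates the Cauchy horizon, and we denote by $\RC$ the areal radius at which it crosses $\Sigma$. If none of these rays is singular, we put $\RC=2M$.

\section{Photon surfaces in the cloud}\label{sec:photon}

\subsection{The dynamical system and its initial data}

A spherical, nowhere spacelike hypersurface $x=x(t)$ is a photon surface if and only if \cite{GL1,GL2}
\begin{equation}\label{eq:system}
 \dot x=\frac{Ny}{r_x},\qquad
 \dot y=(1-y^2)\left[\frac Nr+y\left(\frac{r_t}r-\frac{r_{tx}}{r_x}\right)\right],\qquad |y|\le1 .
\end{equation}
The same equations govern null geodesics, with $y$ the radial velocity measured by the dust~\cite{OSZ}. We call the solutions \emph{trajectories}, and follow them backwards for as long as they stay in $\mathcal D$. A trajectory is \emph{timelike} if $|y|<1$. It \emph{reaches the centre} if $x\to0$, and is \emph{singular} if in addition $t\to t_s(0)$.

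An \emph{extension} of the photon sphere is a trajectory with $x(t_0)=x_b$ and $y(t_0)=y_0$, where $r(t_0,x_b)=3M$. The null extension $y_0=1$ is denoted by $t_N(x)$. The uniqueness question of~\cite{GL2} is whether some timelike extension reaches the centre. We put
\[
 \chi_0=\chi(t_0,x_b)=\sqrt{\frac{k(x_b)+2/3}{k(x_b)+1}} .
\]
From now on a prime denotes the total derivative with respect to $x$ along a trajectory with $y>0$; in particular $t'=r_x/(Ny)$. The next lemma collects two observations already present in~\cite{GL2}.

\begin{lemma}\label{lem:basic}
A trajectory which reaches the centre has $y>0$ throughout. A trajectory issued backwards from an untrapped point stays untrapped while $y>0$. Its continuation in the variable $x$ can therefore stop at a positive value of $x$ only if $y$ or $t$ tends to zero.
\end{lemma}

\begin{proof}
At $y=0$ one has $\dot y>0$. So if $y\le0$ at some time, then $y<0$ at all earlier times, and $x$ increases towards the past. If $0<y\le1$, then at a point with $r=2m$ and $x<x_b$ we have $(r-2m)'=r_x(1-1/y)-2m'<0$. Such a point cannot be reached backwards from $r>2m$. Finally, the set $\{x\ge x_1,\ r\ge2m\}$ is compact in $\mathcal D$ for each $x_1>0$.
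\end{proof}

\subsection{Reduction to velocity and impact parameter}

In the untrapped region define
\begin{equation}\label{eq:vb}
 v=\frac{y-\chi}{1-\chi y},\qquad b=\frac{r\sqrt{1-y^2}}{N(1-\chi y)},\qquad\text{so that}\qquad 1-v^2=\frac{b^2f}{r^2}.
\end{equation}
Here $v$ is the radial velocity measured by an observer at constant $r$, and $b$ is the ratio of the angular momentum of the photon to its Kodama energy. Both are continuous along a null geodesic crossing $\Sigma$. In the exterior, $b$ is the usual conserved impact parameter.

\begin{lemma}\label{lem:reduction}
Along an untrapped trajectory with $y>0$, put $\vartheta=r_x(1/y-\chi)>0$. Then
\begin{align}
 r'&=\vartheta v,\qquad U'=\frac{m'-U\vartheta v}{r},\label{eq:rU}\\
 v'&=\frac{1-v^2}{rf}\,\bigl[(1-3U)\vartheta-\chi m'\bigr],\label{eq:v}\\
 b'&=b\,m'\,\frac{1+\chi v}{r-2m}.\label{eq:b}
\end{align}
\end{lemma}

\begin{proof}
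We have $r'=r_x+r_tt'=r_x(1-\chi/y)=\vartheta v$, which gives \eqref{eq:rU}. Next,
$\chi'=-(r_{tx}+r_{tt}t')/N-\chi k'/(2N^2)$. Using \eqref{eq:second} in this expression, and dividing the two equations \eqref{eq:system}, we obtain
\begin{equation}\label{eq:chiy}
 \chi'=\frac{U\vartheta+\chi m'}{N^2r}-(1-\chi^2)\frac{r_{tx}}N,\qquad
 y'=(1-y^2)\left(\frac\vartheta r-\frac{r_{tx}}N\right).
\end{equation}
For $y=1$ the remaining claims are trivial. For $y<1$ one has $\operatorname{artanh}v=\operatorname{artanh}y-\operatorname{artanh}\chi$. The terms in $r_{tx}$ cancel in the derivative of this difference, leaving \eqref{eq:v}. Equation \eqref{eq:b} follows by differentiating $b^2=r^2(1-v^2)/f$.
\end{proof}

\subsection{A one-way barrier}

For $0<U<\frac12$ set
\begin{equation}\label{eq:sigma}
 \sigma(U)=(1-3U)\sqrt{1+6U}.
\end{equation}
Then $1-\sigma^2=27U^2f$ and $\dd\sigma/\dd U=-27U/\sqrt{1+6U}$. By \eqref{eq:vb}, the condition $|v|>|\sigma(U)|$ is equivalent to $b<3\sqrt3\,m$. In vacuum, the curve $v=\sigma(U)$ consists of the circular orbit and of the photons spiralling away from it.

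\begin{proposition}\label{prop:barrier}
Let a trajectory issued from an untrapped point reach the centre. Then
\begin{equation}\label{eq:barrier}
 v>\sigma(U)
\end{equation}
along it. In particular, $v>0$ and $b<3\sqrt3\,m$ wherever $r\ge3m$. If the trajectory is timelike, it is singular.
\end{proposition}

\begin{proof}
For a ray, $v=1$ and there is nothing to prove. We may thus assume $0<y<1$.

\emph{Step 1.} Let $\Phi=v-\sigma(U)$. By \eqref{eq:rU} and \eqref{eq:v},
\[
 \Phi'=\frac{1-v^2}{rf}\bigl[(1-3U)\vartheta-\chi m'\bigr]+\frac{27U\,(m'-U\vartheta v)}{r\sqrt{1+6U}} .
\]
Regard the right-hand side as a polynomial in $v$, and expand it about $v=\sigma(U)$. In the constant term the two contributions containing $\vartheta$ cancel. Hence
\begin{equation}\label{eq:Phi}
 \Phi'=h(x)\,\Phi+\frac{27U\,m'}{r\sqrt{1+6U}}\Bigl(1-\chi U\sqrt{1+6U}\Bigr)
\end{equation}
for a continuous function $h$. Since $\chi<1$ and $U<\frac12$, the last term is positive on $(0,x_b)$. Suppose, for a contradiction, that $\Phi(x_1)\le0$ for some $x_1$. Then $\Phi<0$ on $(0,x_1)$.

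\emph{Step 2.} Since $r\le x\to0$, there is $x_2<x_1$ with $r'(x_2)>0$. At this point $0<v<\sigma(U)$, so $U<\frac13$ and $Q:=b/m$ has a value $Q_2>3\sqrt3$. The function $U^2(1-2U)$ increases from $0$ to $\frac1{27}$ on $[0,\frac13]$. Let $U_2<\frac13$ be the point where it equals $Q_2^{-2}$.

Consider the maximal interval $(x_3,x_2]$ on which $U<\frac13$. There $U\chi v\le U\sigma\le(1-3U)/\sqrt3$, and \eqref{eq:b} yields
\begin{equation}\label{eq:Q}
 \frac{Q'}Q=-\frac{m'}m\,\frac{1-3U-U\chi v}{f}\le-\Bigl(1-\frac1{\sqrt3}\Bigr)(1-3U)\frac{m'}m .
\end{equation}
Thus $Q\ge Q_2$ on this interval. Since $Q^2U^2f=1-v^2\le1$, it follows that $U\le U_2$ there, and so $x_3=0$.

Now \eqref{eq:Q} gives $Q^{-1}=O(m^\kappa)$ for some $\kappa>0$, whence $U\le\sqrt3/Q=O(m^\kappa)$. By \eqref{eq:b}, $b'/b\le6Um'/m$, which is integrable at $x=0$. Therefore $b$ is bounded away from zero, and so is $r\ge b\sqrt f\ge b/\sqrt3$. This contradicts $r\to0$ and proves \eqref{eq:barrier}.

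\emph{Step 3.} Suppose the limit of $t$ is smaller than $t_s(0)$. Then $r/x$ is bounded away from zero by \eqref{eq:delay}, so $U\to0$. The equality in \eqref{eq:Q} gives $Q\to+\infty$, whereas \eqref{eq:barrier} requires $Q<3\sqrt3$ for small $x$. Hence the trajectory is singular.
\end{proof}

\subsection{A comparison principle}

Where $v>0$ we can use $r$ and $\xi=b^2$ as unknowns. Lemma~\ref{lem:reduction} then reads
\begin{equation}\label{eq:FH}
 r'=F:=r_x\,\frac{(1-\chi^2)\,v}{v+\chi},\qquad
 \xi'=H:=2\xi m'\,\frac{1+\chi v}{r-2m},\qquad v=\sqrt{1-\frac{\xi f}{r^2}},
\end{equation}
with $r_x$ and $\chi$ regarded as functions of $(x,r)$. At a given $x$, the states with $v>\max\{0,\sigma(U)\}$ form the set
\[
 \mathcal G_x=\{2m<r\le x,\ 0\le\xi<B(r)\},\qquad
 B(r)=\begin{cases}r^2/f,& r\le3m,\\ 27m^2,& r\ge3m.\end{cases}
\]
The function $B$ is continuous and non-increasing. A point therefore stays in $\mathcal G_x$ when its coordinates are lowered, within the range $r>2m$, $\xi\ge0$.

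\begin{proposition}\label{prop:comparison}
Let two trajectories start from untrapped points of $\Sigma$ with $v>0$, and let $r_2\le r_1$ and $b_2\le b_1$ there. If the first is singular, so is the second. Both then lie in $\mathcal G_x$, and satisfy $r_2\le r_1$ and $b_2\le b_1$, for every $x\in(0,x_b]$. Moreover $\partial r(x)/\partial\xi(x_b)>0$ along them for $x<x_b$.
\end{proposition}

\begin{proof}
At a zero of $v$ on the first trajectory, \eqref{eq:barrier} would give $U>\frac13$, and then $v'<0$ by \eqref{eq:v}. Such a zero cannot be reached backwards from $v>0$. So the first trajectory lies in $\mathcal G_x$ for all $x$.

We claim that
\begin{equation}\label{eq:signs}
 \partial_\xi F<0,\qquad \partial_rH\le0\qquad\text{on }\mathcal G_x .
\end{equation}
The first inequality holds because $v/(v+\chi)$ increases with $v$ and $\partial_\xi v<0$. For the second, note that $\partial_r\chi<0$ and that
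\[
 (r-2m)\,\partial_rv=\frac{(1-v^2)(1-3U)}{v}<1,
\]
because $v>\max\{0,1-3U\}$ on $\mathcal G_x$. Hence $(r-2m)\,\partial_r(\chi v)<1<1+\chi v$, which proves the claim.

Let $\Delta=(r_1-r_2,\ \xi_1-\xi_2)$. While the segment joining the two states lies in $\mathcal G_x$, we have $-\Delta'=\mathcal A(x)\Delta$ with a continuous matrix $\mathcal A$. By \eqref{eq:signs}, $\mathcal A_{12}>0$ and $\mathcal A_{21}\ge0$. Such a linear system preserves the non-negative quadrant as $x$ decreases (Kamke's principle~\cite{Kamke}). Conversely, if $\Delta\ge0$ at some $x$, then the segment lies in $\mathcal G_x$, since $r_2>2m$ by Lemma~\ref{lem:basic}. By continuity this remains true for slightly smaller $x$.

The inequalities thus persist. They give $y_2>\chi$ and $t_2\ge t_1\ge t_s(0)$, so the second trajectory continues to $x=0$ and is singular. The variational system of \eqref{eq:FH} has the same sign pattern, and $\mathcal A_{12}>0$ gives the last assertion.
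\end{proof}

\subsection{Existence beyond the Cauchy horizon}

Let $t(u,x)$ denote the ray with label $u$, and put
\[
 j(u,x)=\frac{\partial_ut}{N(1-\chi)},\qquad \gamma(u,x)=\frac{1+\chi}{r-2m}.
\]
Along a ray, $(\partial_ut)'=(r_{tx}/N)\,\partial_ut$. By \eqref{eq:second}, the derivative of $N(1-\chi)=N+r_t$ is $(1-\chi)r_{tx}-m'/(Nr)$. Hence $j'=m'\gamma j$, and by \eqref{eq:u}
\begin{equation}\label{eq:j}
 j(u,x)=\exp\left(-\int_x^{x_b}m'(z)\,\gamma(u,z)\,\dd z\right).
\end{equation}
Since $\gamma$ increases with $u$, the function $j$ is non-increasing in $u$ and non-decreasing in $x$.

\begin{lemma}\label{lem:compact}
On each ray with $u>\uC$ the ratio $r/m$ is bounded. Consequently $\chi U^2$ has a positive lower bound on it.
\end{lemma}

\begin{proof}
If $A<\infty$, then on any singular trajectory $t_s(x)-t\le t_s(x)-t_s(0)=O(m)$. So $r=O(m)$ by \eqref{eq:delay}, with a constant independent of the trajectory.

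Let $A=\infty$ and fix $K>2$. On the curve $r=Km$, for small $x$, the integrand in \eqref{eq:rx} is positive, because $k'=O(x)$ and $m'/m\sim3/x$. Also $\chi\to\sqrt{2/K}$ on this curve. A ray meeting it at small $x$ therefore satisfies
\[
 (r-Km)'\ge N\chi(1-\chi)\,t_s'-Km'>0 ,
\]
and has $r<Km$ at all smaller $x$. As $K$ is arbitrary, on each ray $r/m$ either stays bounded or tends to infinity.

Suppose the latter happens for some $u>\uC$. Then $\chi\to0$ and $m\gamma\to0$, uniformly on the rays with labels in $[\uC,u]$. By \eqref{eq:j}, $j$ is bounded below on these rays by a positive multiple of $m^{1/6}$, hence of $x^{1/2}$. The same then holds for $t(u,x)-t(\uC,x)$. This is impossible, since that difference is at most $t_s(x)-t_s(0)=O(x)$.

The last assertion follows from $\chi^2=(2U+k)/(1+k)$ and $k(0)=0$.
\end{proof}

\begin{lemma}\label{lem:existence}
Let the ray $u_0$ be singular, with $\chi U^2\ge c>0$ along it, and let $d>0$. A trajectory starting from the point $u_0+d$ of $\Sigma$ with $v>0$ and impact parameter
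\[
 0<b_0\le\frac c{10}\min\{d,M\}
\]
is singular.
\end{lemma}

\begin{proof}
\emph{Step 1: an integral bound for the rays.} Put $u_1=u_0+d/2$, $j_1=j(u_1,\cdot)$ and $\ell(x)=\int_{u_0}^{u_1}j\,\dd u$. The bound $\chi U^2\ge c$ holds on all rays with $u\ge u_0$, and so on these rays
\[
 \partial_u\gamma=N^2\chi(1-\chi)\,|\partial_r\gamma|\,j\ge\frac{\chi\,j}{r(r-2m)}\ge\frac{c\,j}{m^2}.
\]
It follows that $\int_{u_0}^{u_1}[\gamma(u_1,x)-\gamma(u,x)]\,j\,\dd u\ge c\,\ell^2/(2m^2)$. Hence
\[
 \Bigl(\frac{j_1}{\ell}\Bigr)'=\frac{j_1m'}{\ell^2}\int_{u_0}^{u_1}[\gamma(u_1,x)-\gamma(u,x)]\,j\,\dd u\ge\frac c2\,\frac{j_1m'}{m^2}.
\]
The ratio $j_1/\ell$ is positive and equals $2/d$ at $x_b$. Therefore
\begin{equation}\label{eq:I}
 I:=\int_0^{x_b}\frac{j_1m'}{m^2}\,\dd x\le\frac4{cd}.
\end{equation}
Since $j_1$ is non-decreasing, $I\ge j_1(x)\,(1/m(x)-1/M)$. As $j_1\le1$, this gives $j_1/m\le Z:=I+1/M$. Because $c<1$, the hypothesis on $b_0$ implies $b_0Z\le\frac12$.

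\emph{Step 2: continuation of the trajectory.} At $x_b$ we have $1-v^2\le b_0^2/(4M^2)$, so $v>\frac12$. Let $(x_*,x_b]$ be the maximal interval on which the trajectory is strictly later than the ray $u_1$ and satisfies
\[
 v>\tfrac12,\qquad b<2b_0j_1 .
\]
We improve each of these three conditions. Let $u(x)\in(u_1,u_0+d]$ be the label of the ray through the point $(t(x),x)$. It increases with $x$, because $t'>r_x/N$.

First, $1-v^2\le b^2/(4m^2)\le b_0^2Z^2\le\frac14$, so $v\ge\sqrt3/2$.

Second, \eqref{eq:b} gives $b'/b=m'\gamma(u(x),x)-e$, where
\[
 0\le e=\frac{m'\chi(1-v)}{r-2m}\le\frac{m'b^2}{r^3}\le\frac{b_0^2Z}{2}\,\frac{j_1m'}{m^2}.
\]
The integral of $e$ is thus at most $\frac18$. Also $\gamma(u(z),z)\ge\gamma(u(x),z)$ for $z\ge x$. From \eqref{eq:j} we obtain
\begin{equation}\label{eq:bj}
 b(x)\le\tfrac32\,b_0\,j(u(x),x)\le\tfrac32\,b_0\,j_1(x).
\end{equation}

Third, $(\partial_ut)\,u'=(r_x/N)(1/y-1)$. By \eqref{eq:vb}, \eqref{eq:rU} and \eqref{eq:bj} this becomes
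\[
 u'=\frac{\vartheta(1-v)}{f\,j}=\frac{b^2\,r'}{r^2\,v(1+v)\,j}\le2b_0\,\frac{b\,r'}{r^2}.
\]
We integrate by parts twice, using $b'\ge0$ and $r>2m$:
\[
 \int_x^{x_b}\frac{b\,r'}{r^2}\le\frac{b(x)}{2m(x)}+\int_x^{x_b}\frac{b'}{2m}
 =\frac{b_0}{2M}+\int_x^{x_b}\frac{b\,m'}{2m^2}\le b_0Z .
\]
Hence $u_0+d-u(x)\le2b_0^2Z\le b_0\le d/10$, that is, $u(x)\ge u_1+2d/5$.

All three conditions hold with a margin, so $x_*=0$ by Lemma~\ref{lem:basic}. The trajectory stays later than a singular ray, and is therefore singular.
\end{proof}

\subsection{The extension theorem}

\begin{theorem}\label{thm:main}
Let Assumption~\ref{ass} hold, and let $\mathcal Y$ be the set of tilts $y_0\in(-1,1)$ for which the extension of $r=3M$ reaches the centre.
\begin{enumerate}
\item[(i)] If $\RC\le3M$, then $\mathcal Y$ is empty.
\item[(ii)] If $\RC>3M$, then $\mathcal Y=[y_0^*,1)$ for some $y_0^*\in(\chi_0,1)$, and all these extensions are singular. Together with the null extension they foliate the wedge
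\[
 \{0<x<x_b,\ t_*(x)\le t\le t_N(x)\},
\]
where $t_*$ is the extension with tilt $y_0^*$.
\end{enumerate}
In particular, the extension with $y_0=\chi_0$, which is the only one joining $r=3M$ without a corner, never reaches the centre.
\end{theorem}

\begin{proof}
Let $y_0\in\mathcal Y$. By Proposition~\ref{prop:barrier} the extension is singular and has $v>0$ on $\Sigma$, which means $y_0>\chi_0$. Consider the ray through one of its points with $x=x_1<x_b$. For $x<x_1$ this ray is later than the extension, so it is singular. For $x\ge x_1$ it is strictly earlier than $t_N$, so it meets $\Sigma$ before $t_0$. Thus $\RC>3M$, which proves (i).

Let now $\RC>3M$, and choose $u_0$ strictly between $\uC$ and the label of $t_N$. Lemmas~\ref{lem:compact} and~\ref{lem:existence} show that $\mathcal Y$ is non-empty. On $(\chi_0,1]$ the initial value $\xi(x_b)$ is a function of $y_0$ with negative derivative. By Proposition~\ref{prop:comparison}, $\mathcal Y$ is therefore an interval with right endpoint $1$.

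Let $y_0^*=\inf\mathcal Y\ge\chi_0$. The extensions with $y_0\in\mathcal Y$ satisfy $y>\chi$, $r>2m$ and $t\ge t_s(0)$. Over any interval $[x_1,x_b]$ they thus remain in a fixed compact set on which the system is regular and $y>0$. By continuous dependence, the extension with tilt $y_0^*$ exists on $(0,x_b]$. So $y_0^*\in\mathcal Y$, and then $y_0^*>\chi_0$.

The last assertion of Proposition~\ref{prop:comparison} gives $\partial t(x)/\partial y_0>0$ for $x<x_b$ and $y_0\in[y_0^*,1]$. This is the foliation property. Finally, the cylinder $r=3M$ has $v=0$, which corresponds to $y_0=\chi_0$.
\end{proof}

\begin{remark}\label{rem:large}
For a large cloud, nakedness does not imply non-uniqueness. Take $k\equiv0$, $x_b=1$ and $t_s=1+x^2/4$, so that $m=2x^3/(9t_s^2)$ and $M=32/225$. Then $m'>0$ and $t_s'>0$, and Assumption~\ref{ass} holds by \eqref{eq:rx}. The singularity is naked, since $A=\infty$. However, \eqref{eq:ts} gives $t_0=\frac54-\sqrt6\,M<1=t_s(0)$. So the null extension is not singular, and $\mathcal Y$ is empty. The restriction to small $x_b$ in~\cite{GL2} is therefore essential to the dichotomy stated there.
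\end{remark}

\begin{remark}\label{rem:critical}
The value $A=\Ac$ is assigned in~\cite{GL2} to the covered case, but uniqueness can fail there. Consider the critical member of the well-known self-similar family: $k\equiv0$ and $m(1+\frac23\Ac m)^2=\frac29x^3$, so that $t_s=1+\frac23\Ac m$. By \eqref{eq:rx}, rays obey
\[
 r'=\tfrac23\,m'\chi^{-2}(1+\Ac\chi^3)(1-\chi).
\]
Since $(1+\Ac\cc^3)(1-\cc)=3$, the curve $r=2m/\cc^2=(2+\sqrt3)m$ is a singular ray. Thus $\RC>3M$ for every $x_b$, and case (ii) applies.

More generally, Lemmas~\ref{lem:compact} and~\ref{lem:existence}, applied to a truncated cloud, show that every naked singularity in our class emits non-radial photons. This extends the theorem of~\cite{MN} to any energy function and to all critical data.
\end{remark}

\section{The threshold and the visibility of the singularity}\label{sec:visibility}

\subsection{The threshold for small clouds}

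For $\Ac\le A<\infty$ define
\[
 \alpha(\chi)=A\chi^2-\frac2\chi,\qquad \beta(\chi)=1+A\chi^3,\qquad V=\alpha^2-\beta^2,\qquad \psi(\chi)=A\chi^3(2-3\chi^2)-4 .
\]
Direct computation gives
\begin{equation}\label{eq:algebra}
 \alpha-\beta=\chi^2(1-\chi)\,\bigl(A-g(\chi)\bigr),\qquad \frac{\dd V}{\dd\chi}=\frac{2\beta\psi}{\chi^3}.
\end{equation}
Let $\chi_1\le\cc\le\chi_2$ be the roots of $g=A$. At either root, $\psi=-3\chi(\chi^2+2\chi-2)/(1-\chi)$, which has the sign of $\cc-\chi$. The function $\psi$ increases up to $\chi=\sqrt{2/5}$ and then decreases. It therefore has exactly one zero $\chi_p$ in $[\chi_1,\chi_2]$, and is positive on $[\chi_1,\chi_p)$ and negative on $(\chi_p,1]$. Note that $\chi_p<\sqrt{2/3}$, and that $\chi_p=\cc$ when $A=\Ac$.

Write $V_p=V(\chi_p)$, and let $\alpha_0,\beta_0,V_0$ be the values of $\alpha,\beta,V$ at $\sqrt{2/3}$. Set
\begin{equation}\label{eq:Y}
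 Y(A)=\frac{\alpha_0\beta_0-\sqrt{V_p\,(V_p-V_0)}}{\beta_0^2+V_p},\qquad Y(\infty)=\sqrt{\frac23}.
\end{equation}

\begin{theorem}\label{thm:threshold}
Fix $m$ and $k$ as in Assumption~\ref{ass}. Suppose that $\Ac<A\le\infty$, or that $A=\Ac$ and the singularity is naked. Then $\RC>3M$ for all small $x_b$, and
\[
 \lim_{x_b\to0}y_0^*=Y(A).
\]
\end{theorem}

\begin{proof}
As $x\to0$, uniformly for $\chi$ in compact subsets of $(0,1]$, we have $U\to\chi^2/2$ and $xm'/r\to3\chi^2/2$. Then \eqref{eq:rx} and \eqref{eq:second} give
\[
 \frac{xr_x}r=1+A(x)\chi^3+o\bigl(1+A(x)\bigr),\qquad
 xr_{tx}=\frac\chi2\bigl(A(x)\chi^3-2\bigr)+o\bigl(1+A(x)\bigr).
\]
Assume first that $A<\infty$, and put $s=\ln(x/x_b)$. As in~\cite{GL2}, the system \eqref{eq:chiy} converges, uniformly on compact subsets of $(0,1]^2$, to
\begin{equation}\label{eq:limit}
 \chi_s=\frac{\chi^2}{2}\Bigl(\frac\beta y-\alpha\Bigr),\qquad
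 y_s=(1-y^2)\Bigl(\frac\beta y-\frac32A\chi^4\Bigr).
\end{equation}

\emph{Step 1: for each $\delta>0$, every sufficiently small shell is crossed by a singular ray with $\chi\le\cc+\delta$.} If $A>\Ac$, rays have $\chi_s<0$ at $\chi=\cc$ for small $x$. The ray through such a point keeps $\chi\ge\cc$ in the past, and is singular by \eqref{eq:delay}. If $A=\Ac$, then along rays $\chi_s$ has a positive lower bound when $\chi\ge\cc+\delta$ and $x$ is small. Any given singular ray therefore has $\chi<\cc+\delta$ for all small $x$.

Since $\chi_0\to\sqrt{2/3}>\cc$, it follows that $\RC>3M$ for small $x_b$.

\emph{Step 2: the limiting orbit.} By the first paragraph of the proof of Lemma~\ref{lem:compact}, all untrapped singular trajectories satisfy $\chi U^2\ge c$ for small $x$, with one constant $c>0$. The threshold extensions thus lie in a fixed compact subset of $\{0<\chi\le y\le1\}$. Given any sequence $x_b\to0$, a subsequence of them converges, locally uniformly in $s\le0$, to an orbit of \eqref{eq:limit} with $\chi(0)=\sqrt{2/3}$. It suffices to prove that $y(0)=Y(A)$.

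We claim that, for some $c_1>0$, this orbit satisfies
\begin{equation}\label{eq:edge}
 Q=\frac{2\sqrt{1-y^2}}{\chi^2(1-\chi y)}\ge c_1(\chi-\cc)\qquad\text{wherever }\cc<\chi<1 ,
\end{equation}
where $Q$ is the limit of $b/m$. Fix such a point, write $\chi=\cc+2\delta$, and truncate the approximating cloud at the corresponding shell. Along this shell, $\dd u\ge|\dd r|/N^2$ and $r=2m/(N^2\chi^2-k)$. So, for small $x_b$, the threshold extension crosses it later than the ray of Step~1 by a retarded time $d\ge c_2\delta m$, with $c_2>0$ an absolute constant.

If $b<\frac c{10}\min\{d,m\}$ there, Lemma~\ref{lem:existence} would make all nearby trajectories singular. These include extensions with $y_0<y_0^*$, which is impossible. Passing to the limit proves \eqref{eq:edge}. In particular $y(0)<1$, and so $y<1$ along the orbit.

\emph{Step 3: convergence to an equilibrium.} At a critical point of $\chi(s)$ one has $y=\beta/\alpha<1$, so $\chi_1<\chi<\chi_2$ by \eqref{eq:algebra}. There $y_s=(1-y^2)\psi/(2\chi)$, and $\chi_{ss}$ has the sign of $-\psi$. The critical point is thus a strict minimum if $\chi>\chi_p$ and a strict maximum if $\chi<\chi_p$. The case $\chi=\chi_p$ would be an equilibrium, and is excluded because $\chi(0)\ne\chi_p$.

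A minimum cannot lie above an adjacent maximum, so there is at most one critical point. Hence $\chi$ converges as $s\to-\infty$. Since $\chi_{ss}$ is bounded, $\chi_s\to0$, and then $y$ converges too. The limit is an equilibrium, namely
\[
 (\chi_1,1),\qquad(\chi_2,1)\qquad\text{or}\qquad\bigl(\chi_p,\ \beta(\chi_p)/\alpha(\chi_p)\bigr).
\]

\emph{Step 4: identification of the orbit.} Put
\[
 P=\frac{\alpha-\beta y}{\sqrt{1-y^2}},\qquad \Pi=\frac{\beta-\alpha y}{\sqrt{1-y^2}} .
\]
From $\frac12\chi^2\,\dd\alpha/\dd\chi=\beta$ and $\frac12\chi^2\,\dd\beta/\dd\chi=\frac32A\chi^4$ one finds $P_s=0$. This is the first integral associated with self-similarity~\cite{NKI,OSZself}. Moreover, $\Pi$ has the sign of $\chi_s$, and
\begin{equation}\label{eq:PPi}
 \Pi^2=P^2-V,\qquad P+\Pi=(\alpha+\beta)\sqrt{\frac{1-y}{1+y}},\qquad y=\frac{\alpha\beta-P\Pi}{\beta^2+P^2}.
\end{equation}

Let $A>\Ac$. Near $(\chi_1,1)$ one has $y_s>0$ for $y<1$, so this point cannot be the backward limit. The limit $(\chi_2,1)$ would violate \eqref{eq:edge}. The orbit therefore tends to the third equilibrium, and $P=\sqrt{V_p}$. By \eqref{eq:algebra}, $\Pi^2=V_p-V>0$ for $\chi>\chi_p$. Since $\chi$ has to descend from $\sqrt{2/3}$ to $\chi_p$ as $s$ decreases, $\Pi(0)>0$.

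Let $A=\Ac$. Then $\alpha\le\beta$, so $\Pi>0$, and the orbit tends to $(\cc,1)$ with $\chi>\cc$. By \eqref{eq:PPi}, $P+\Pi\to0$, whence $P\le0$. Suppose $P<0$. As $V$ has a double zero at $\cc$,
\[
 P+\Pi=\frac{-V}{\Pi-P}=O\bigl((\chi-\cc)^2\bigr).
\]
Then $Q=O((\chi-\cc)^2)$, against \eqref{eq:edge}. So $P=0=\sqrt{V_p}$.

In both cases the last identity in \eqref{eq:PPi} gives $y(0)=Y(A)$.

\emph{Step 5: the case $A=\infty$.} In the variable $\tau$ defined by $\dd\tau=A(x)\,\dd x/x$, the limit of \eqref{eq:chiy} is the system
\[
 \chi_\tau=-\frac{\chi^4}2\Bigl(1-\frac\chi y\Bigr),\qquad
 y_\tau=(1-y^2)\,\chi^3\Bigl(\frac1y-\frac{3\chi}2\Bigr),
\]
which also appears in~\cite{OSZ}. It has $\chi_\tau<0$ for $\chi=\frac45$, $y\ge\frac9{10}$, and $y_\tau<0$ for $y=\frac9{10}$, $\chi\ge\frac45$. For small $x$, the set $\{\chi>\frac45,\ y>\frac9{10}\}$ is thus backward invariant for the exact system. Trajectories entering it are singular by \eqref{eq:delay}.

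The limiting system conserves $Q$. Start it from $\chi=\sqrt{2/3}$ and a fixed $y_0\in(\sqrt{2/3},1)$. Then $Q<3\sqrt3$, so $v\ge\sqrt{1-Q^2/27}>0$ along the orbit. Since $1-\chi/y=v(1-\chi^2)/(v+\chi)$, the function $\chi$ increases to $1$ backwards, with $y>\chi$. The orbit therefore enters the invariant set at a finite $\tau$. By continuous dependence, $y_0\in\mathcal Y$ for small $x_b$. Hence $\RC>3M$ and $\limsup y_0^*\le\sqrt{2/3}$. The opposite bound follows from $y_0^*>\chi_0$.
\end{proof}

At the critical value, $Y(\Ac)=\alpha_0/\beta_0\simeq0.98$. The interval of timelike tilts thus has positive limiting length already at the onset of nakedness.

\subsection{The apparent size of the singularity}

Consider a static observer at $r=r_o>x_b$, and let $T$ denote Schwarzschild time.

\begin{theorem}\label{thm:shadow}
Let Assumption~\ref{ass} hold, and suppose the observer receives, at time $T_1$, a photon from the central singularity with impact parameter $b_1$. Then:
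\begin{enumerate}
\item[(a)] $b_1<3\sqrt3\,M$;
\item[(b)] every outgoing photon received at a time $T_2\ge T_1$ with impact parameter $b_2\le b_1$ also comes from the singularity.
\end{enumerate}
The image of the singularity is therefore a disc of non-decreasing radius, contained in the shadow of a Schwarzschild black hole of mass $M$. The constant $3\sqrt3$ cannot be lowered.
\end{theorem}

\begin{proof}
We first check that the photon crosses $\Sigma$ only once. At its first crossing $y>0$, by Lemma~\ref{lem:basic}. The part $2M<r\le x_b$ of the exterior is covered by the time translates of $\Sigma$. These are the shells of an LTB chart with constant $m$ and $k$ and with $t_s'>0$. In this chart \eqref{eq:system} still holds, so $y$ stays positive and $x$ keeps increasing. Once the photon moves outwards through $r=x_b>3M$, it does not turn back.

Let $R_1>2M$ be the radius of the crossing. If $R_1\ge3M$, Proposition~\ref{prop:barrier} gives $v>0$ and $b_1<3\sqrt3\,M$ there. If $R_1<3M$, the same two inequalities are necessary for a Schwarzschild photon to get beyond $r=3M$. This proves (a).

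Traced backwards, the photon $(T_i,b_i)$ is at radius $r$ at the time
\[
 T_i-\int_r^{r_o}\frac{\dd z}{(1-2M/z)\sqrt{1-b_i^2(1-2M/z)/z^2}} .
\]
This time increases with $r$, tends to $-\infty$ as $r\to2M$, and is at least as large for $i=2$ as for $i=1$. The time at which $\Sigma$ has radius $r$ decreases with $r$. So the second photon meets $\Sigma$ at a radius $R_2\in(2M,R_1]$, with $v>0$. Proposition~\ref{prop:comparison} gives (b).

Finally, take $A=\infty$ and let $x_b\to0$. By Theorem~\ref{thm:threshold}, the photons ruling the threshold extension leave the cloud at $r=3M$ with $v\to0^+$. They escape to infinity, and $b/M\to3\sqrt3$.
\end{proof}

\section{Discussion and conclusions}\label{sec:conclusions}

The results can be summarised in three points.
\begin{enumerate}
\item For a cloud of any size, timelike extensions of the photon sphere reach the centre exactly when $\RC>3M$. For small clouds this reduces to the nakedness criterion of~\cite{GL2}, provided critical data are classified by whether they actually are naked. Remarks~\ref{rem:large} and~\ref{rem:critical} show that both qualifications are needed.
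\item These extensions form a single ordered family, which includes its threshold member. The small-cloud limit of the threshold is the function \eqref{eq:Y} of $A=3a/(2m_0)$. The family foliates the wedge of Theorem~\ref{thm:main}. It does not fill the whole shell $2m<r<(2+\sqrt3)m$ considered in~\cite{GL2}, since no member enters the region between $t_N$ and the apparent horizon.
\item Every extension reaching the singularity has a corner on $\Sigma$: its photons cross $r=3M$ transversally and escape. The photons which stay on the photon sphere never come from the singularity. Accordingly, a naked singularity formed from dust never looks larger than a black hole of the same mass.
\end{enumerate}

Some questions are not settled here. Formula \eqref{eq:Y} is a limit; for a cloud of finite size we obtain existence and bounds for $y_0^*$, but no closed expression. We have not determined which data with $A=\Ac$ are naked, although Theorem~\ref{thm:main} holds in either case. Finally, the barrier \eqref{eq:Phi} relies on the mass increasing along outgoing trajectories. It would be of interest to know for which matter models with pressure it survives.

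\end{document}
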